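# Prime Labelings of Unicyclic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph of order $n$ is prime if its vertices can be numbered $1,\ldots,n$ so that the two ends of each edge are coprime. We prove that a graph is prime whenever one vertex meets all of its cycles. This establishes the Seoud–Youssef conjecture that every unicyclic graph is prime, and it strengthens Ho's recent theorem that every tree is prime. The proof covers every order, is independent of Ho's theorem, and needs no computer. We also show that large bipartite graphs of pathwidth at most $cn/(\log n)^5$ are prime under a sharp condition on common neighborhoods.

## 1. Introduction

Let $[n]=\{1,\ldots,n\}$. A *coprime labeling* of a graph $G$ by a set $\Lambda$ of positive integers is a bijection $V(G)\to\Lambda$ under which adjacent vertices have coprime labels. When $\Lambda=[n]$ it is a *prime labeling*, and $G$ is *prime*.

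Entringer's conjecture that all trees are prime was proved for large orders by Haxell, Pikhurko, and Taraz [HPT11], and for all orders, with computer assistance, by Ho [Ho26]. In 1999 Seoud and Youssef [SY99] made the stronger conjecture that all unicyclic graphs are prime. We prove more.

**Theorem 1.1.** *If a vertex $v$ meets every cycle of a graph $G$, then $G$ has a prime labeling in which $v$ receives $1$. Equivalently, for every $n\ge1$, every forest on $n-1$ vertices has a coprime labeling by $\{2,\ldots,n\}$.*

**Corollary 1.2.** *Every unicyclic graph is prime. Every tree has a prime labeling with the label $1$ at any prescribed vertex.*

For all but finitely many odd orders we can allow a second vertex.

**Theorem 1.3.** *Let $n$ be odd, and either prime or at least $459$. If two vertices meet all cycles of a graph of order $n$, then the graph is prime.*

The numbers one and two are best possible. The even labels need an independent set of size $\lfloor n/2\rfloor$. There is no such set in the disjoint union of a matching with two triangles ($n$ even) or with three triangles ($n$ odd). Joining the components of these examples shows that the smallest connected graph of order $n$ that is not prime has exactly $n+1$ edges for every even $n\ge6$, and exactly $n+2$ edges for every odd $n\ge459$. This problem of Rao was solved for sufficiently large $n$ in [HPT11]. We do not decide whether Theorem 1.3 holds for the odd composite orders below $459$.

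Our argument for large orders applies well beyond forests.

**Theorem 1.4.** *There is a constant $c>0$ such that the following holds for all large $n$. Let $G$ be a bipartite graph of order $n$ and pathwidth at most $cn/(\log n)^5$. If no $\lfloor\log_2n\rfloor+1$ vertices of $G$ have at least $n/(3\log n)$ common neighbors, then $G$ is prime. This is false with $\lfloor\log_2n\rfloor+2$ in place of $\lfloor\log_2n\rfloor+1$.*

### 1.1. Main ideas and contributions

Three observations keep the proof short.

1. *A triangular order.* The larger side of a bipartite forest can be ordered so that its first $i$ vertices have at most $i$ neighbors. This controls the primes $3$ and $5$ without any further cut.
2. *Two cells.* From order $458$ on, one cut removes all conflicts at $3$ and $5$. Hall's condition for the other primes then reduces to a first-moment estimate and standard prime counts.
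3. *Complete bipartite blocks.* For large $n$, we match the labels into coprime pairs and color the primes at random with two colors. This groups the pairs into few blocks, each free of conflicts between its even and odd labels.

The main finite verification is Table 2. Each of its fifteen lines is obtained by counting odd numbers below $400$.

### 1.2. Related work

Fu and Huang [FH94] and Pikhurko [Pik07] verified Entringer's conjecture through orders $15$ and $50$, respectively. Section 4 uses reductions of their kind, in the form given in [Ho26, Section 5].

The special labels and the final exchange of Section 3.1 come from [HPT11]. Balancing a bipartition along a vertex ordering, and cutting along cyclic intervals, are taken from [Ho26, Section 3.3]. None of the certificates of [Ho26] is used.

Theorem 2 of [HPT11] treats bipartite graphs of fixed degeneracy $d$ with separators of size $n^{1-O_d(1/\log\log n)}$. A graph whose subgraphs all have balanced separators of size $s$ has pathwidth $O(s\log n)$. Theorem 1.4 therefore permits $s$ of order $n/(\log n)^6$, together with degeneracy up to $\log_2n$.

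Chen and Li [CL26] proved, with computer assistance, the analogue of Theorem 1.1 for the labels $1,3,\ldots,2n-1$, and they record the Seoud–Youssef conjecture as unsettled. They place increasing labels on vertices of decreasing degree and then place the other labels greedily. Our Lemmas 3.3.2 and 3.3.3 are these two devices. Serraj [Ser26] proved that all grids are prime. His division of the graph according to divisibility by $3$ and $5$, followed by Hall's theorem, is related to Section 6.

### 1.3. Organization

Section 2 lists the ranges of orders, and Section 3 contains the common tools. Sections 4–7 treat the ranges in increasing order. Section 8 completes the proofs.

### 1.4. Notation

We write $\mathcal P(n)$ for the assertion that every forest on $n-1$ vertices has a coprime labeling by $\{2,\ldots,n\}$. Throughout, $m=\lfloor n/2\rfloor$, $L=\log n$, and $p$ is a prime. The *half-label* of an even label $2j$ is $j$.

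Let $\Phi(x)$ count the positive integers up to $x$ that are coprime to $15$, and let $t_k$ be the $k$th such integer. By periodicity, the following facts can be checked on the integers up to $30$.

- $\Phi(x)\le 8x/15+14/15$ for all $x\ge0$.
- For integers $x$ we have $\Phi(x)\ge 8x/15-2/5$, and $\Phi(x)\ge 8x/15$ if $\gcd(x,15)=1$.
- $(t_1,t_2,t_3)=(1,2,4)$, and $t_k\ge 8k/5$ for $k\ge4$.
- If $x$ is the $k$th positive integer divisible by $3$ or $5$, then $x\ge2k$ and $k\ge 7x/15-2/5$.
- Among the odd integers up to $x$, the number coprime to $15$ is within $1$ of $8x/30$, and the number of the others is within $1$ of $7x/30$.

We use Bertrand's postulate, the value $\sum_pp^{-2}=0.452247\ldots$, and these estimates of Rosser and Schoenfeld [RS62]:
$$
\begin{gathered}
\pi(x)>\frac{x}{\log x}\quad(x\ge17),\qquad \pi(x)<\frac{1.26\,x}{\log x}\quad(x>1),\\
\frac{x}{\log x-1/2}<\pi(x)<\frac{x}{\log x-3/2}\quad(x\ge67),\\
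\sum_{p\le x}\frac1p<\log\log x+0.2615+\frac1{\log^2x}\quad(x>1).
\end{gathered}\tag{1.4.1}
$$

## 2. Overview of the proof

We prove $\mathcal P(n)$ by induction. The induction hypothesis is used only in Section 4, which treats $n\le49$ and the orders $p$, $p+1$, $p+2$.

At the other orders, a few vertices receive large primes, and the remaining forest is split into independent sets $A$ and $B$ with $|A|=m$. The even labels go on $A$ and the remaining odd labels go on $B$. The ranges differ in how this assignment is made.

**Table 1.** The ranges of orders.

| Orders | Method | Result |
|---|---|---|
| $n\le49$ | removal of branches | Proposition 4.2.1 |
| $50\le n\le457$ | triangular order | Proposition 5.2.1 and Lemma 4.1.2 |
| $458\le n\le4\cdot10^9$ | two cells | Theorem 6.4.1 |
| $n\ge4\cdot10^9$ | complete bipartite blocks | Theorem 7.2.2 |

## 3. Structural reductions and special labels

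### 3.1. Exceptional pairs and special labels

Two labels in $[n]$ are *compatible* if they are coprime or equal $p,2p$ for an odd prime $p>n/3$. A labeling is *compatible* if adjacent labels are compatible.

The *special even labels* are $2,4,8,\ldots$ and the labels $2p$ with $p>n/3$. Each is compatible with every odd label. The *special odd labels* are $1$ and the odd primes above $n/3$. Each is compatible with every other label.

**Lemma 3.1.1.** *Let $\Lambda\subseteq[n]$ contain $i$ powers of two greater than $1$, and $j$ odd labels coprime to all other members of $\Lambda$. If $G$ contains no $K_{i+1,j+1}$ and has a compatible labeling by $\Lambda$, then it has a coprime labeling by $\Lambda$.*

*Proof.* Suppose that $p$ and $2p$ are adjacent. Let $E$ be the set of vertices carrying $2p$ or one of the $i$ powers of two. Let $O$ be the set carrying $p$ or one of the $j$ odd labels. Some $e\in E$ and $o\in O$ are nonadjacent. By exchanges inside $E$ and inside $O$, move $2p$ to $e$ and $p$ to $o$.

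Every even label still has only odd neighbors. Hence all edges meeting $E\cup O$ now have coprime ends, and the other edges are unchanged. Repeating this removes all conflicts. ∎

For a forest it suffices that $\Lambda$ contain $2$ and an odd prime above $n/2$.

### 3.2. Balanced independent sets

For an ordering $v_1,\ldots,v_N$ of a graph, let $\partial_j$ be the set of vertices among $v_1,\ldots,v_j$ with a neighbor after $v_j$. The *width* of the ordering is $\max_j|\partial_j|$. The least possible width is the pathwidth. Deleting vertices does not increase the width.

The next bound is known; see [EST94]. We include a proof.

**Lemma 3.2.1.** *A forest with fewer than $n$ vertices has an ordering of width at most $\lfloor\log_3(6n/5)\rfloor$.*

*Proof.* Put $N_k=(5\cdot3^k-1)/2$, so that $N_0=2$ and $N_{k+1}=3N_k+1$. It suffices to show that a tree with fewer than $N_k$ vertices has an ordering of width at most $k$. This is clear for $k=0$.

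Let $T$ have at most $3N_k$ vertices. Call an edge *heavy* if both of its sides have at least $N_k$ vertices. The heavy edges form a connected subgraph of maximum degree at most two, hence a path $P$. If there is no heavy edge, let $P$ be a centroid. Every component of $T-P$ has fewer than $N_k$ vertices.

List the vertices of $P$ in order, following each by the components attached to it, ordered by induction. This ordering has width at most $k+1$. ∎

**Lemma 3.2.2.** *Let $G$ be bipartite with classes $U,W$ and an ordering of width at most $w$. If $|U|\le m\le|W|$, there is a partition $V(G)=A\sqcup B\sqcup K$ with $A,B$ independent, $|A|=m$, and $|K|\le w$.*

*Proof.* Put $I_j=\{v_1,\ldots,v_j\}$ and
$$A_j=\bigl((W\cap I_j)\setminus\partial_j\bigr)\cup(U\setminus I_j).$$
Define $B_j$ in the same way with $U,W$ interchanged. These sets are independent, and together with $\partial_j$ they partition $V(G)$. Also $A_0=U$ and $A_N=W$.

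Take the least $j$ with $|A_j|\ge m$. If $j=0$, we are done. Otherwise form $K$ from $\partial_j$ and $|A_j|-m$ vertices of $A_j$. The disjoint sets $\partial_j$ and $A_j\setminus A_{j-1}$ both lie in $\partial_{j-1}\cup\{v_j\}$, and $|A_j|-m\le|A_j\setminus A_{j-1}|-1$. Hence $|K|\le w$. ∎

### 3.3. The residual problem

Let $n\ge50$. We consider two situations.

- **(Q)** $F$ is a forest on $n-1$ vertices, and $\Lambda=\{2,\ldots,n\}$.
- **(R)** $n\ge459$ is odd, $F$ is a forest on $n-2$ vertices, and $\Lambda$ is $\{2,\ldots,n\}$ without its largest prime.

In both, $m=\lceil|V(F)|/2\rceil$ lies between the sizes of the two color classes. Put $w=\lfloor\log_3(6n/5)\rfloor$; in Section 5 a larger value is also allowed. Apply Lemmas 3.2.1 and 3.2.2, and move vertices from $B$ to $K$ until $|K|=w$. Give $K$ special odd labels from $\Lambda$. The counts below show in each range that there are enough of them.

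We are left with a forest with sides $A,B$, where
$$|A|=m,\qquad m-w-1\le b:=|B|\le m.$$
The *residual problem* is to put the even labels on $A$ and the $b$ unused odd labels on $B$ so that adjacent labels are compatible. By Lemma 3.1.1, a solution gives a coprime labeling of $F$ by $\Lambda$.

Once $A$ is labeled, a vertex of $B$ is *forbidden* for an odd label $y$ if it has a neighbor whose label is incompatible with $y$.

**Lemma 3.3.1.** *If a forest has sides $A,B$ with $|A|\ge|B|$, then $A$ has an ordering in which, for every $i$, the first $i$ vertices have at most $i$ neighbors in total.*

*Proof.* If $A\ne\varnothing$, there are fewer than $2|A|$ edges, so some $a\in A$ has degree at most one. Put $a$ first. Delete it and its neighbor; if it is isolated, delete it and any vertex of $B$, if one exists. Continue by induction. ∎

We call such an ordering *triangular*.

**Lemma 3.3.2.** *List a set $A'\subseteq A$ in order of nonincreasing degree. Suppose that $J\subseteq A'$ contains at most $\delta i$ of the first $i$ vertices, for every $i$. Then, for every nondecreasing function $h\ge0$,*
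$$\sum_{a\in J}h(d(a))\le\delta\sum_{a\in A'}h(d(a)).$$

*Proof.* The sequence $h(d(a))$ is a nonnegative combination of indicators of initial segments. ∎

We use $h(d)=d$ and $h(d)=(d-1)_+$. Counting the edges of the forest on $B$ and the nonisolated vertices of $A$ gives
$$\sum_{a\in A}(d(a)-1)_+\le b-1.\tag{3.3.1}$$

**Lemma 3.3.3.** *Suppose that at most $c(y)$ vertices are forbidden for each unused odd label $y$. If, for each $0\le k<b$, at least $k+1$ of these labels have $c(y)\le k$, then they can all be placed on $B$.*

*Proof.* Order the labels $y_1,\ldots,y_b$ so that $c(y_i)<i$, and place them in the reverse order. When $y_i$ is placed, $i$ vertices are vacant, so one of them is not forbidden. ∎

## 4. The orders through 49

In this section we assume $\mathcal P(n')$ for all $n'<n$. By adding edges, we may assume that the given forest is a tree $T$. For $n\ge2$, let $q$ be the largest prime up to $n$. It is coprime to every other label.

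A set $D$ is *detached at $x$* if it is a union of components of $T-x$. Suppose that we give $x$ the label $q$ and label $D$ coprimely, and that the unused labels form an interval $\{2,\ldots,n'\}$. Then $\mathcal P(n')$ finishes the labeling.

### 4.1. Branches and orders near a prime

**Lemma 4.1.1.** *Let $s\ge1$, and let $T$ have at least $s+2$ vertices. There is an edge $uv$ such that the components of $T-v$ not containing $u$ each have order at most $s$, and have total order at least $s$.*

*Proof.* Root $T$ at a leaf, and let $v$ be a deepest vertex with at least $s$ proper descendants. The child of the root has that many, so $v$ has a parent $u$. ∎

We call these components the *branches*. The *root* of a branch is its vertex adjacent to $v$.

**Lemma 4.1.2.** *If $n-q\le2$, then $\mathcal P(n)$ holds.*

*Proof.* If $n=q$, take $D=\varnothing$. If $n=q+1$, let $D$ be a leaf, labeled $n$. If $n=q+2$, then $n\ge9$, and Lemma 4.1.1 with $s=2$ gives a detached set of order two. Label it by $n-1,n$. ∎

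### 4.2. The remaining small orders

**Proposition 4.2.1.** *If $n\le49$, then $\mathcal P(n)$ holds.*

*Proof.* The case $n=1$ is empty. Put $s=n-q$. By Lemma 4.1.2, the cases to consider are
$$s=3:\ n=10,16,22,26,34,40,46;\qquad s=4:\ n=27,35;\qquad s=5:\ n=28,36.$$
When $n=36$, first give a leaf the label $30$ and its neighbor the label $29$. Delete both vertices and complete the rest to a tree $T$. Now apply Lemma 4.1.1.

*Case 1: some branches have total order $s$.* Label their union by $q+1,\ldots,n$. We may complete this union to a tree. For $s=3$ it is a path. For $s=4$ it is a path or a star, and one of any four consecutive integers is coprime to the other three. For $s=5$, give a leaf and its neighbor the labels $24,25$ if $n=28$, or $36,35$ if $n=36$. Three consecutive labels remain.

From now on, no selection of branches has total order $s$. Note that parts of sizes $1$ and $2$, including at least one $1$, realize every sum up to their total.

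*Case 2: $s=4$.* There is no branch of order one and at most one of order two. So either two branches have order three, or there are exactly two branches, of orders two and three.

In the first case, the two branches of order three form a detached set. In the second, the branches together with $v$ are detached at $u$. Either set embeds in the path $x_1\cdots x_6$ with the added edge $x_2x_4$. Label $x_1,\ldots,x_6$ by
$$24,25,21,22,27,26\quad(n=27),\qquad 30,29,35,32,33,34\quad(n=35).$$

*Case 3: $s=5$ and some branch has order three.* Then no branch has order two, and at most one has order one. So a second branch has order three or four. Label the two branches as follows.

| Orders of the branches | $n=28$ | $n=36$ |
|---|---|---|
| $3,3$ | $(26,27,28)$, $(22,25,24)$ | $(34,35,36)$, $(28,33,32)$ |
| $3,4$ | $(26,27,28)$, $(21,22,25,24)$ | $(28,33,34)$, $(27,32,35,36)$ |

Each sequence labels a path. Each sequence of length four also labels a star, with center $25$ or $35$.

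*Case 4: $s$ is odd and all branches have order two or four.* This is the only remaining possibility. Give $u$ the label $q$, and give $v$ a special even label $a>q$:

| $n$ | 10 | 16 | 22 | 26 | 28 | 34 | 36 | 40 | 46 |
|---|---|---|---|---|---|---|---|---|---|
| $a$ | 8 | 16 | 22 | 26 | 26 | 32 | 32 | 38 | 46 |

The remaining labels other than $2$ split into pairs of consecutive integers. Give these pairs to the branches in decreasing order, serving the branches of order four first.

Each branch can be labeled with an odd label at its root. This is clear for order two. A branch of order four receives four consecutive integers or $\{24,25,27,28\}$. Write its two pairs as $\{o,e\}$ and $\{o',e'\}$, where $o,o'$ are odd and $o$ is coprime to the other three labels. A star is labeled with center $o$ and root $o$ or $o'$. A path is labeled $(o',e',o,e)$ or $(e',o',o,e)$, with root $o'$.

The branches use all the remaining labels above $q$, and the unused labels form an interval $\{2,\ldots,n'\}$. By $\mathcal P(n')$ we obtain a compatible labeling, and Lemma 3.1.1 makes it coprime. ∎

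## 5. Intervals through order 457

In this section we are in situation (Q), so $b=\lceil n/2\rceil-w-1$.

### 5.1. Placing the even labels

Divide the half-labels into three lists:

1. the multiples of $5$, in increasing order;
2. the other multiples of $3$, in increasing order;
3. the half-labels coprime to $15$, with those of special labels first and the others in increasing order.

Divide a triangular ordering of $A$ into three consecutive segments of the corresponding sizes. Sort each segment by nonincreasing degree, and assign its list in order.

Put $\delta_7=1/5$, and $\delta_p=15/(8p)$ for $p\ge11$. For an odd label $y$, define $P(y)$ and $\nu_y$ as follows.

| Divisibility of $y$ | $P(y)$ | $\nu_y(x)$ |
|---|---|---|
| coprime to $15$ | $0$ | $\lfloor x\rfloor$ |
| divisible by $5$, not by $3$ | $\lfloor m/5\rfloor$ | $\lfloor x\rfloor-\lfloor x/5\rfloor$ |
| divisible by $3$ | $m-\Phi(m)$ | $\Phi(x)$ |

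**Lemma 5.1.1.** *For $n\ge50$, the number of vertices forbidden for $y$ is at most*
$$c_n(y)=P(y)+\sum_{\substack{p\mid y\\ 7\le p\le n/3}}\bigl(\nu_y(m/p)+\lfloor(b-1)\delta_p\rfloor\bigr).\tag{5.1.1}$$
*If $n\ge231$, this remains true with $\delta_p=1/8$ for all $p\ge11$.*

*Proof.* Fix $7\le p\le n/3$. We claim that, in each list, the $k$th multiple of $p$ has position at least $k/\delta_p$. In the first list its position is $kp$. In the second it is at least $4kp/5$.

In the third list the multiple is $x=pt_k$. Its position is $\Phi(x)\ge8x/15$, increased by the number of special half-labels above $x$. This proves the claim for $p\ge11$. For $p=7$ and $k\ge4$, use $t_k\ge8k/5$. For $k\le3$, note that $\Phi(7),\Phi(14),\Phi(28)$ are $4,8,15$, and that two special half-labels exceed $14$, namely $16$ and either $23$ or $32$.

If $n\ge231$, at least four special half-labels exceed $26$. Since $\Phi(11),\Phi(22),\Phi(44)$ are $6,12,24$, the same argument gives position at least $8k$ for every $p\ge11$.

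The first $P(y)$ vertices of the triangular ordering have at most $P(y)$ neighbors. They carry all even labels sharing the factor $3$ or $5$ with $y$. Outside them lie $\nu_y(m/p)$ multiples of $p$. By the claim, Lemma 3.3.2, and (3.3.1), the vertices carrying these multiples have degree sum at most $\nu_y(m/p)+(b-1)\delta_p$. Take integer parts and sum over $p$. ∎

### 5.2. The interval table

Call $231,273,357,399,429$ *exceptional*. These are the odd multiples of $3$ below $457$ with two distinct prime factors greater than $5$.

For a line $[n_1,n_2]$ of Table 2, use the listed value of $w$ and put
$$\varphi(k)=\#\{y\le n_1:\ y\text{ odd},\ c_{n_2}(y)\le k\}-(w+1).$$
Here $c_{n_2}$ is computed with $\delta_7=1/5$ and $\delta_p=15/(8p)$ for $p\ge11$. The table gives integers $\kappa_1<\cdots<\kappa_s$ such that, with $\kappa_0=0$,
$$\kappa_{i+1}\le\varphi(\kappa_i)\quad(0\le i<s),\qquad\kappa_s\ge M,\tag{5.2.1}$$
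where $M$ is the maximum of $c_{n_2}(y)$ over the nonexceptional odd $y\le n_2$.

**Table 2.** Data satisfying (5.2.1).

| Orders | $w$ | $\kappa_1,\ldots,\kappa_s$ | $M$ |
|---|---|---|---|
| 50–52 | 3 | 5, 10, 12, 18 | 18 |
| 56–58 | 3 | 5, 10, 13, 20 | 20 |
| 64–66 | 3 | 7, 13, 16, 22, 26 | 23 |
| 70 | 4 | 6, 10, 15, 17, 23, 28 | 24 |
| 76–82 | 4 | 8, 15, 17, 19, 26, 31 | 29 |
| 86–96 | 4 | 8, 13, 17, 20, 22, 30, 35 | 33 |
| 100–106 | 4 | 10, 18, 23, 25, 33, 41 | 37 |
| 112–126 | 4 | 12, 22, 27, 29, 36, 44, 48 | 45 |
| 130–148 | 4 | 12, 21, 27, 33, 34, 42, 52 | 52 |
| 154–178 | 4 | 15, 26, 34, 39, 41, 50, 61, 68 | 63 |
| 184–210 | 5 | 18, 31, 40, 45, 48, 50, 59, 73, 82 | 76 |
| 214–250 | 5 | 19, 35, 45, 52, 56, 58, 68, 83, 93 | 91 |
| 254–306 | 5 | 23, 42, 55, 63, 68, 71, 82, 101, 112 | 111 |
| 310–378 | 5 | 28, 51, 67, 76, 82, 88, 100, 121, 135, 142 | 138 |
| 382–456 | 5 | 34, 64, 84, 98, 112, 135, 164, 176 | 168 |

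For example, the first line has $m=26$ and $b-1=21$. Formula (5.1.1) gives these values for the odd $y\le50$.

| $c_{52}(y)$ | $y$ |
|---|---|
| 0 | 1, 19, 23, 29, 31, 37, 41, 43, 47 |
| 3 | 17 |
| 5 | 5, 11, 13, 25 |
| 7 | 7, 49 |
| 12 | 3, 9, 15, 27, 35, 45 |
| 17 | 33, 39 |
| 18 | 21 |

Thus $\varphi(0)=5$, $\varphi(5)=10$, $\varphi(10)=12$, and $\varphi(12)=18$. The other lines are the same count with their own parameters.

**Proposition 5.2.1.** *$\mathcal P(n)$ holds for every order in Table 2.*

*Proof.* For fixed $w$, the bound $c_n(y)$ is nondecreasing in $n$. Hence at least $\varphi(k)$ of the unused odd labels satisfy $c_n(y)\le k$. By (5.2.1), the condition of Lemma 3.3.3 holds for $k<\kappa_s$. For $k\ge\kappa_s$, every nonexceptional label satisfies $c_n(y)\le k$. This suffices when $n<231$.

Let $n\ge231$, and let $e$ be the number of exceptional labels up to $n$. We have $m\le b+6$. By the last assertion of Lemma 5.1.1, an exceptional label has at most
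$$\frac{7m}{15}+\frac25+\frac{8m}{15}\Bigl(\frac17+\frac1{11}\Bigr)+\frac{28}{15}+\Bigl(\frac15+\frac18\Bigr)(b-1)\le0.9164\,b+5.5$$
forbidden vertices. This is at most $b-e$, since $b\ge110$ and $e\le3$ for $n<399$, while $b\ge194$ and $e\le5$ otherwise.

Use this improved bound for the exceptional labels. If $\kappa_s\le k<b-e$, the $b-e$ nonexceptional labels meet the condition of Lemma 3.3.3. If $k\ge b-e$, all $b$ labels count. ∎

Every order from $50$ through $457$ that is absent from Table 2 has the form $p$, $p+1$, or $p+2$.

## 6. The bridge through order $4\cdot10^9$

### 6.1. Parameters

We use two sets of parameters, with new values of $\delta_p$.

- **Range I:** $458\le n\le17016$. Put $\delta_p=5/(4p)$ for $7\le p\le19$, and $\delta_p=2/p$ for larger $p$. Put $Z=\varnothing$, $r=0$, and $\rho=w$.
- **Range II:** $17017\le n\le4\cdot10^9$. Put $\delta_p=1.1/p$ for $7\le p\le79$, and $\delta_p=2/p$ for larger $p$. Let $Z$ be the set of odd labels divisible by at least three of $7,11,13,17,19,23$. Put $r=|Z|$ and $\rho=r+2w+1$.

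In Range II, the reciprocals of the twenty products of three such primes have sum less than $0.0084$. Hence $r\le0.0042n+10$. In both ranges it follows that
$$r+2w+4\le n/30,\qquad\rho\le n/90.\tag{6.1.1}$$

We also need
$$\pi(n/2)-\pi(n/3)\ge\begin{cases}\rho+9&\text{in Range I},\\ \rho+74&\text{in Range II}.\end{cases}\tag{6.1.2}$$
The list of primes below $750$ shows that the left side is at least $14$ for $458\le n\le607$, and at least $16$ for $608\le n\le1500$. For larger $n$, (1.4.1) gives
$$\pi(n/2)-\pi(n/3)\ge\frac{n}{2(L-1.19)}-\frac{n}{3(L-2.6)}.\tag{6.1.3}$$
This is at least $0.0109n$ for $1500\le n\le41000$, and at least $0.0068n$ for $41000\le n\le4\cdot10^9$. These bounds prove (6.1.2).

### 6.2. Two cells

*Step 1: Place the labels of $Z$.* This step is needed only in Range II. Give special labels $2p$ to the last $r+w+1$ vertices in a triangular ordering of $A$. The other vertices of $A$ have at most $m-r-w-1\le b-r$ neighbors. So $r$ vertices of $B$ have only special labels on their neighbors. Put $Z$ on these vertices, and delete all vertices labeled in this step.

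*Step 2: Cut the forest.* Put $a_1=m-\Phi(m)\le7m/15+2/5$. Order the current forest with width at most $w$. Let $I$ be an initial segment containing exactly $a_1+w$ vertices of $A$, and let $J$ be a final segment containing exactly $a_1$. By (6.1.1) they are disjoint.

There are two ways to form a pair of cells with no edges between them.

- The second cell is the complement of $I$. The first is obtained from $I$ by discarding its boundary, together with enough further vertices of $A$ to leave exactly $a_1$.
- The first cell is $J$. The second is obtained from the complement of $J$ by discarding the boundary of that initial segment.

The two candidates for the second cell have at least $b-r-w$ vertices of $B$ between them. By (6.1.1), one of them has at least $7n/30+1$; choose that construction.

At most $w$ vertices have been discarded on each side. Give special labels $2p$ to those in $A$, and special odd labels to those in $B$. In all, at most $\rho$ even labels have now been used.

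Write $(A_j,B_j)$ for the two cells, with sizes $(a_j,b_j)$. Let $Y_1$ be the set of unused odd labels coprime to $15$, and let $Y_2$ be the set of the other unused odd labels. With $R=n/2+2$, we have
$$b_1+b_2=|Y_1|+|Y_2|,\qquad b_2\ge|Y_2|,\qquad a_j+|Y_j|\le R.\tag{6.2.1}$$

*Step 3: Place the even labels.* Sort each $A_j$ by nonincreasing degree in its cell. Give $A_1$ the half-labels divisible by $3$ or $5$, in increasing order. Give $A_2$ the unused half-labels coprime to $15$, with the special ones first and the others in increasing order.

For an odd label $y$, put
$$\delta(y)=\sum_{p\mid y,\ 7\le p\le n/3}\delta_p.$$

**Lemma 6.2.1.** *At most $\delta(y)(a_2+b_2)$ vertices of $B_2$ are forbidden for $y$. If $y\in Y_1$, at most $\delta(y)(a_1+b_1)$ vertices of $B_1$ are forbidden for $y$.*

*Proof.* In these cases only the primes $7\le p\le n/3$ can cause conflicts. Cell $j$ has at most $a_j+b_j$ edges. By Lemma 3.3.2, it suffices to show that, in either list, the position $i$ of the $k$th multiple $x$ of $p$ satisfies $k\le\delta_pi$.

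In the first list, $i\ge7x/15-2/5$. Here $x=3p$ for $k=1$, $x=5p$ for $k=2$, and $x\ge2kp$ in general. Since $p\ge7$, this gives $kp\le1.1i$.

In the second list, $x=pt_k$. If $x\le n/3$, then $i\ge8x/15+f$, where $f$ counts the special half-labels in the list that exceed $x$. If $x>n/3$, then $i\ge8x/15-\rho$. By (6.1.1), $i\ge x/2\ge kp/2$ in both cases. This settles the primes with $\delta_p=2/p$.

Let $p\le19$ in Range I. If $k\ge4$, then $i\ge x/2\ge4kp/5$. If $k\le3$, then $x\le76$ and $f\ge9$ by (6.1.2). For $k=2$, the half-labels $64$ and $128$ improve this to $f\ge11$. In each of the three cases, $8x/15+f\ge4kp/5$.

Let $p\le79$ in Range II. Since $k=\Phi(x/p)$, we have $kp\le8x/15+74$. If $x\le n/3$, then $f\ge74$, so $kp\le i$. Otherwise $i>n/6$ and $\rho+74\le n/60$, so $kp\le i+\rho+74\le1.1i$. ∎

### 6.3. Counting labels of small weight

Let $N_j(\alpha)$ be the number of $y\in Y_j$ with $\delta(y)<\alpha$.

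**Lemma 6.3.1.** *Every $y\in Y_1\cup Y_2$ has $\delta(y)<0.389$. Moreover,*
$$N_j(\alpha)\ge\alpha R\qquad(j=1,2;\ 0\le\alpha\le0.389).$$

*Proof.* Let $[\alpha_-,\alpha_+]$ be $[2/15,\,0.3]$ in Range I, and $[0.074,\,0.32]$ in Range II.

*Step 1: $\alpha_-\le\alpha\le\alpha_+$.* Put $\gamma_1=8/15$ and $\gamma_2=7/15$. Then
$$|Y_1|\ge\gamma_1n/2-2w-3-r,\qquad |Y_2|\ge\gamma_2n/2-1-r.$$
At most $\gamma_jn/(2p)+1$ members of $Y_j$ are divisible by $p\ge7$. Put $\mu=\sum\delta_p/p$ and $D=\sum\delta_p$, both sums over $7\le p\le n/3$. Markov's inequality gives
$$N_j(\alpha)\ge|Y_j|-\frac{\gamma_j\mu n/2+D}{\alpha}.$$
The value of $\sum p^{-2}$ bounds $\mu$, and (1.4.1) bounds $D$. The results are as follows.

| Range | $\mu\le$ | $D\le$ | $2N_1(\alpha)/n\ge$ | $2N_2(\alpha)/n\ge$ |
|---|---|---|---|---|
| I | $0.0717$ | $n/300$ | $0.476-0.045/\alpha$ | $0.462-0.041/\alpha$ |
| II | $0.0583$ | $5$ | $0.521-0.032/\alpha$ | $0.456-0.028/\alpha$ |

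Each of the four lower bounds is concave in $\alpha$ and exceeds $1.01\alpha$ at both $\alpha_-$ and $\alpha_+$. This suffices, because $2R/n\le1.01$.

*Step 2: $\alpha>\alpha_+$.* In Range I a label has at most three prime factors above $5$, since $7\cdot11\cdot13\cdot17=17017$. Hence $\delta(y)\le\delta_7+\delta_{11}+\delta_{13}<0.389$. If $7\nmid y$, then $\delta(y)\le\delta_{11}+\delta_{13}+\delta_{23}<0.3$.

In Range II a label outside $Z$ has at most six prime factors above $5$, since
$$7\cdot11\cdot29\cdot31\cdot37\cdot41\cdot43>4\cdot10^9.$$
At most two of these factors are below $29$. Hence
$$\delta(y)\le1.1\Bigl(\frac17+\frac1{11}+\frac1{29}+\frac1{31}+\frac1{37}+\frac1{41}\Bigr)<0.389.$$
If $7\nmid y$, we may replace $1/7$ by $1/13$ and obtain $\delta(y)<0.32$.

Thus $N_j(\alpha)$ counts every member of $Y_j$ coprime to $7$, and
$$N_1(\alpha)\ge\frac{8n}{35}-2w-4-r,\qquad N_2(\alpha)\ge\frac n5-2-r.$$
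Both bounds are at least $0.389R$ when $n>1000$. If $n\le1000$, every label has $\delta(y)\le\delta_7+\delta_{11}<0.3$, so $N_j(\alpha)=|Y_j|\ge0.389R$.

*Step 3: $0<\alpha<\alpha_-$ and $j=1$.* The set $Y_1$ contains all but at most $2w+1$ of the primes from $7$ to $n$. The primes above $n/3$ have weight zero, so by (1.4.1),
$$N_1(\alpha)\ge\frac nL-\frac{1.26\,n}{3(L-1.1)}-2w-1\ge0.02R.$$
If $\alpha>0.02$, all primes above $100$ count, and $N_1(\alpha)\ge n/L-26-2w\ge\alpha_-R$.

*Step 4: $0<\alpha<\alpha_-$ and $j=2$.* There are fifteen integers in $[3,458]$ whose prime factors all lie in $\{3,5\}$. They have weight zero, so we may assume that $\alpha>15/R$.

Put $x=2/\alpha$, so that $15<x<2R/15$. The count $N_2(\alpha)$ includes every label $sp$ with $p>x$ and $s\in\{3,5,9,15,25,27\}$.

In Range I, use $s=3,5,9$ and the bound $3\pi(x)\le x+5$. Then
$$N_2(\alpha)\ge15+\frac{0.644\,n}{L-1.09}-(x+5)\ge15+\frac{2R}{15}-x\ge\frac{2R}{x}=\alpha R.$$
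The last inequality holds because $x+2R/x$ is convex and equals $15+2R/15$ at both ends of the interval.

In Range II, the choice $s=3$ and (1.4.1) give
$$N_2(\alpha)\ge\pi(n/3)-\pi(2R/15)\ge0.02R.$$
If $\alpha>0.02$, use all six values of $s$ and all $p>100$. Since $L<22.11$,
$$N_2(\alpha)\ge\frac{0.788\,n}{L-1.09}-150\ge0.074R.$$
This completes the proof. ∎

### 6.4. The matching

**Theorem 6.4.1.** *For $458\le n\le4\cdot10^9$, the residual problem has a solution in both situations (Q) and (R).*

*Proof.* We allow the labels of $Y_2$ only on $B_2$. Let $Y\subseteq Y_1\cup Y_2$ be nonempty, and let $S$ be the set of vertices of $B_1\cup B_2$ that accept no label of $Y$. By Hall's theorem, it suffices to show that at least $|S|$ labels of $Y_1\cup Y_2$ lie outside $Y$.

Let $\alpha_j$ be the least value of $\delta$ on $Y\cap Y_j$, with $\alpha_j=0.389$ if this set is empty. By Lemma 6.3.1, $|Y_j\setminus Y|\ge\alpha_jR$.

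If $Y$ meets $Y_1$, then Lemma 6.2.1 and (6.2.1) give
$$
\begin{aligned}
|S|&\le\alpha_1(a_1+b_1)+\min(\alpha_1,\alpha_2)(a_2+b_2)\\
&\le\alpha_1(a_1+b_1+b_2-|Y_2|)+\alpha_2(a_2+|Y_2|)\\
&\le(\alpha_1+\alpha_2)R.
\end{aligned}
$$
If $Y\subseteq Y_2$, they give
$$|S|\le b_1+\alpha_2(a_2+b_2)\le b_1+b_2-|Y_2|+\alpha_2R=|Y_1|+\alpha_2R.$$
In both cases Hall's condition holds. ∎

## 7. The unbounded range

Let $n\ge4\cdot10^9$ and put $t=\lfloor n/(9L)\rfloor$. By (6.1.3) and (1.4.1), there are more than $t$ special labels of each parity. Let $O$ be the set of odd labels in $[n]$, with $1$ omitted if $n$ is odd. Thus $|O|=m$.

### 7.1. Coprime pairs and blocks

Let $\omega(u)$ be the number of distinct odd prime factors of $u$. Since $\prod_{3\le p\le61}2p^{-1/6}<21.1$, we have $2^{\omega(u)}\le21.1\,u^{1/6}$. For an even label $x$ and an odd label $y$, apply this to $xy/2$. It gives
$$2^{\omega(xy)}\le\Delta:=19n^{1/3},\qquad 2\omega(xy)+1\le1.4L.\tag{7.1.1}$$

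**Lemma 7.1.1.** *Delete any $t$ even labels and any $t$ members of $O$. The remaining even labels can be matched to the remaining members of $O$ in coprime pairs.*

*Proof.* Start with the pairs $(2j,2j+\varepsilon)$ for $j\in[m]$, where $\varepsilon=-1$ for even $n$ and $\varepsilon=1$ for odd $n$. The deletion destroys at most $2t$ pairs. It leaves equally many unmatched labels of each parity, at most $t$ of each.

Take an unmatched even label $x$ and an unmatched odd label $y$. We seek an intact original pair such that
$$\gcd(2j,y)=\gcd(x,2j+\varepsilon)=1.$$
These conditions exclude at most two residues of $j$ modulo each of $k=\omega(xy)$ odd primes. The surviving residues have density at least
$$\prod_{i=1}^k\Bigl(1-\frac2{2i+1}\Bigr)=\frac1{2k+1}.$$
Inclusion–exclusion has at most $2^{\omega(x)+\omega(y)}\le446n^{1/3}$ terms, each with error less than one. So the number of suitable $j\in[m]$ is at least
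$$\frac{m}{1.4L}-446n^{1/3}>3t.$$

Choose a suitable intact pair, and replace it by $(2j,y)$ and $(x,2j+\varepsilon)$. The whole procedure destroys at most $3t$ original pairs, so it can be continued until all labels are matched. ∎

A *block* of size $s$ consists of $s$ even and $s$ odd labels such that each of its even labels is compatible with each of its odd labels.

**Lemma 7.1.2.** *The pairs of Lemma 7.1.1 can be grouped into at most $13n^{1/3}L-1$ blocks. All but at most $t/4$ of them can be grouped into $O(L^4)$ blocks.*

*Proof.* Color the odd primes red or blue, independently and uniformly. Select a pair $(x,y)$ if all odd prime factors of $x$ are red and all prime factors of $y$ are blue. The selected pairs form a block. Since $x$ and $y$ are coprime, the pair is selected with probability $2^{-\omega(xy)}$. Hence every family of pairs contains a block of size at least $\sum2^{-\omega(xy)}$. We remove such blocks repeatedly.

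By (7.1.1), each step removes at least a fraction $1/\Delta$ of the remaining pairs, and at least one pair. The number of steps is therefore at most
$$\Delta\log(m/\Delta)+\Delta+1\le13n^{1/3}L-1.$$

For the second assertion, note that
$$\sum_{(x,y)}2^{\omega(xy)}\le\sum_{u\le n}4^{\omega(u)}\le n(1+L)^3=:H.$$
The second inequality holds because $u$ has at least $4^{\omega(u)}$ ordered factorizations into four factors. If $h$ pairs remain, the Cauchy–Schwarz inequality gives a block of size at least $h^2/H$. Each step therefore increases $1/h$ by at least $1/H$. After $\lceil4H/t\rceil=O(L^4)$ steps we have $h\le t/4$. ∎

### 7.2. Embedding the blocks

**Lemma 7.2.1.** *Suppose we are given $g$ disjoint blocks, of sizes $s_1,\ldots,s_g$, and a further $t'\ge2wg$ special labels of each parity. Let a bipartite graph have sides $A,B$, each of size $t'+\sum s_i$, and an ordering of width at most $w$. Then it has a compatible labeling by these labels, with the even labels on $A$.*

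*Proof.* Read the ordering cyclically, and consider its intervals of length $2(s_1+w)$. On average such an interval contains $s_1+w$ vertices of $A$. A shift by one position changes this number by at most one. So some interval $I$ has exactly $s_1+w$ vertices on each side.

Either $I$ or its complement is an interval $v_{i+1},\ldots,v_j$ of the linear order. Every edge leaving that interval meets $\partial_i$, or meets $\partial_j$ inside the interval. Thus the edges leaving $I$ are covered by at most $w$ vertices in $I$ and at most $w$ vertices outside $I$.

Give special labels to $w$ vertices of each side in $I$, and to $w$ vertices of each side outside $I$, including all the covering vertices. Give the first block to the rest of $I$. Delete the labeled vertices and continue with the next block. Any vertices left at the end receive the remaining special labels. ∎

**Theorem 7.2.2.** *For $n\ge4\cdot10^9$, the residual problem has a solution in both situations (Q) and (R).*

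*Proof.* Exactly $m-b\le w+1$ members of $O$ are unavailable for $B$, and they are all special. Extend them to a set of $t$ special members of $O$, and choose $t$ special even labels. By Lemmas 7.1.1 and 7.1.2, the other labels form $g\le13n^{1/3}L-1$ blocks.

Give $m-b$ of the chosen even labels to arbitrary vertices of $A$, and delete these vertices. The sides now have equal size, and $t'\ge t-w-1$ chosen labels of each parity remain.

We have $w\le0.92L$. Also $n^{2/3}\ge220L^3$, since this holds at $n=4\cdot10^9$ and the ratio of the two sides increases. Consequently
$$2wg+w+1\le2w(g+1)\le24n^{1/3}L^2\le t.$$
Lemma 7.2.1 applies. ∎

## 8. Proofs of the main theorems

*Proof of Theorem 1.1.* We prove $\mathcal P(n)$ by induction on $n$. Proposition 4.2.1 treats $n\le49$. Proposition 5.2.1 and Lemma 4.1.2 treat $50\le n\le457$. Theorems 6.4.1 and 7.2.2, in situation (Q), treat all larger orders.

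If $v$ meets every cycle of $G$, label the forest $G-v$ by $\{2,\ldots,n\}$ and give $v$ the label $1$. ∎

Corollary 1.2 follows by taking $v$ on the cycle, or anywhere in the tree.

*Proof of Theorem 1.3.* Give the two vertices the label $1$ and the largest prime up to $n$. Both are coprime to every other label. If $n$ is prime, $\mathcal P(n-1)$ labels the remaining forest. If $n\ge459$, apply Theorem 6.4.1 or 7.2.2 in situation (R). ∎

*Proof of Theorem 1.4.* Put $w=\lceil cn/L^5\rceil$ and $\ell=\lfloor\log_2n\rfloor$. Apply Lemma 3.2.2 to $G$, and enlarge $K$ from $B$ to size $w$. Give $K$ special odd labels, including $1$.

Now proceed as in Theorem 7.2.2, but use the second assertion of Lemma 7.1.2. The even members of the at most $t/4$ ungrouped pairs form a block with equally many of the chosen special odd labels. Their odd members form another block with equally many of the chosen special even labels.

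We then have $g=O(L^4)$ blocks and at least $3t/4-w$ spare special labels of each parity. If $c$ is small enough, this number is at least $2wg$. Lemma 7.2.1 gives a compatible labeling of $G$ by $[n]$.

The set $[n]$ contains $\ell$ powers of two greater than $1$, and more than $n/(3L)$ primes above $n/2$. By the hypothesis on common neighbors, Lemma 3.1.1 gives a prime labeling.

For the last assertion, let $n$ be even. Take sides $A,B$ of size $n/2$, joined by a perfect matching. Let $A_0\subseteq A$ and $B_0\subseteq B$ be the ends of $\ell+1$ matching edges. Add all edges from $A_0$ to $B$ and from $B_0$ to $A$. The resulting graph has pathwidth at most $2\ell+3$, and any $\ell+2$ of its vertices have at most $\ell+2$ common neighbors.

In a prime labeling of this graph, each matching edge would have exactly one even end. By symmetry, we may assume that some vertex of $A_0$ has an even label. Then $B$ carries all the odd labels, so each of the $\ell+1$ vertices of $A_0$ carries a power of two greater than $1$. There are only $\ell$ such labels, so the graph is not prime. ∎

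## References

[CL26] Q. Chen and Y. Li, *An odd prime labeling for any tree and a sharp feedback vertex threshold*, arXiv:2612.45069.

[EST94] J. A. Ellis, I. H. Sudborough, and J. S. Turner, *The vertex separation and search number of a graph*, Inform. and Comput. **113** (1994), 50–79.

[FH94] H.-L. Fu and K.-C. Huang, *On prime labellings*, Discrete Math. **127** (1994), 181–186.

[HPT11] P. Haxell, O. Pikhurko, and A. Taraz, *Primality of trees*, J. Comb. **2** (2011), 481–500.

[Ho26] Ho Dang Dung, *Prime labelings of trees*, arXiv:2610.02271.

[Pik07] O. Pikhurko, *Trees are almost prime*, Discrete Math. **307** (2007), 1455–1462.

[RS62] J. B. Rosser and L. Schoenfeld, *Approximate formulas for some functions of prime numbers*, Illinois J. Math. **6** (1962), 64–94.

[Ser26] K. Serraj, *Every planar grid graph admits a prime labeling*, arXiv:2612.12601.

[SY99] M. A. Seoud and M. Z. Youssef, *On prime labeling of graphs*, Congr. Numer. **141** (1999), 203–215.
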